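\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\epsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Non-vanishing below the square-root barrier]{Non-vanishing of Dirichlet $L$-functions from Montgomery's Conjecture below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed under GRH that if a modified form of Montgomery's Conjecture holds for moduli up to $x^{\eta}$, with $\eta>\frac12$, then almost all Dirichlet $L$-functions are non-zero at the central point, with a power saving. We obtain a power saving for every $\eta>\frac7{16}$. The proof uses the dispersion method and sums of Kloosterman sums at arbitrary cusps. We also recover Fiorilli's exponent from the moduli of size $\asymp x^{1/2}$ alone, and show that square-root cancellation on average over these moduli doubles it.
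\end{abstract}

\maketitle

\section{Introduction and statement of results}

No arithmetic reason is known for a Dirichlet $L$-function to vanish at $s=\frac12$, and a conjecture going back to Chowla \cite{Ch} asserts that none does. Iwaniec and Sarnak \cite{IS} proved non-vanishing for a proportion $\frac13-o(1)$ of the primitive characters to a large modulus, and Durkan and Pearce-Crump \cite{DP} have reached $\frac38$. On average over the modulus, Pratt \cite{Pr} obtained $0.50073$, and Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} obtained $0.51118$ under the Riemann Hypothesis for Dirichlet $L$-functions (GRH). A formal proof of GRH has very recently been released by Alp\"oge, with Claude (see \cite{Ba}). We keep GRH among our assumptions, so that nothing below depends on that work.

Let $z(\chi)$ be the order of vanishing of $L(s,\chi)$ at $s=\frac12$, and put
$$P(Q):=\frac1{Q^2}\sum_{q\le Q}\sum_{\chi\bmod q}z(\chi),\qquad
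E^*(x;q,a):=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\overline\chi(a)\sum_{\rho_\chi\notin\mathbb R}\frac{x^{\rho_\chi}}{\rho_\chi},$$
where $\rho_\chi$ runs over the nontrivial zeros of $L(s,\chi)$. Fiorilli \cite{Fi} proposed the following version of Montgomery's Conjecture on primes in progressions. It has a parameter $0<\eta<1$, and it makes no mention of real zeros.

\begin{hypothesis}[Modified Montgomery Conjecture]\label{hyp}
For every $\eps>0$, uniformly for $q\le x^\eta$ and $(a,q)=1$,
\begin{equation}\label{eq:hyp}
E^*(x;q,a)\ll_\eps x^{\frac12+\eps}q^{-\frac12}.
\end{equation}
\end{hypothesis}

The main theorem of \cite{Fi} states that GRH and Hypothesis \ref{hyp}, for some $\eta>\frac12$, imply $P(Q)\ll_\eps Q^{-\frac12+\eps}$. Its proof replaces a divisor $q$ of $p-1$ by the complementary divisor, and applies the hypothesis to both. This gives nothing once $\eta\le\frac12$. Our main result covers part of that range.

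\begin{theorem}\label{thm:main}
Assume GRH, and assume Hypothesis \ref{hyp}, with $a=1$, for some $\frac7{16}<\eta\le\frac12$. Then for every $\eps>0$,
$$\frac1{Q^2}\sum_{q\le Q}\sum_{\chi\bmod q}z(\chi)\ll_{\eps,\eta}\frac1{Q^{\delta-\eps}},\qquad\text{where }\ \delta:=\frac{16\eta-7}{24\eta}.$$
\end{theorem}

\begin{remark}
The closest earlier result is that of \cite{DPR}, where the $1$-level density is computed for Fourier support up to $2+\frac{50}{1093}$. Hypothesis \ref{hyp} is not used there, but that support corresponds to the threshold $\eta>\frac{1093}{2236}=0.4888\ldots$, to be compared with $\frac7{16}=0.4375$.
\end{remark}

Next we show that Fiorilli's exponent $\frac12$ only requires moduli within a constant factor of $x^{1/2}$, and that any further cancellation among these moduli improves it.

\begin{theorem}\label{thm:sqrt}
Assume GRH, and fix $\lambda>1$ and $0<\theta\le1$. Suppose that for every $\eps>0$,
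\begin{equation}\label{eq:avg}
\sum_{\lambda^{-1}\sqrt x<q\le y}E^*(x;q,1)\ll_\eps x^{1-\frac\theta2+\eps}\qquad(y\le\lambda\sqrt x).
\end{equation}
Then $P(Q)\ll_\eps Q^{-\theta+\eps}$.
\end{theorem}

\begin{remark}
If \eqref{eq:hyp} holds for $q\le\lambda\sqrt x$, then \eqref{eq:avg} holds with $\theta=\frac12$. Theorem \ref{thm:sqrt} therefore contains the theorem of \cite{Fi}. Heuristically one expects $\theta=1$: a primitive character of conductor $d$ enters \eqref{eq:avg} with a coefficient $O(x^\eps/d)$, and the squares of these coefficients sum to $O(x^{3\eps})$. Conversely, one vanishing $L$-function gives $P(Q)\gg Q^{-1}$ through the characters it induces. An exponent greater than $1$ would thus be the full non-vanishing conjecture.
\end{remark}

For individual moduli, Kandhil, Languasco and Moree \cite{KLM} deduced from GRH and a pair correlation conjecture that $O(q^{\frac12+\eps})$ central values vanish. We note that Hypothesis \ref{hyp} also gives a power saving for every modulus.

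\begin{proposition}\label{prop:single}
Assume GRH and Hypothesis \ref{hyp} for some $\frac12<\eta<1$. Then $\sum_{\chi\bmod q}z(\chi)\ll_\eta q^{1/(2\eta)}$ for all $q$.
\end{proposition}

Theorem \ref{thm:sqrt} and Proposition \ref{prop:single} have short proofs. Theorem \ref{thm:main} rests on the following unconditional estimate. By a \emph{test function} we mean a smooth function with compact support in $(0,\infty)$.

\begin{proposition}\label{prop:primes}
Let $W$ and $\Psi$ be real test functions with $\int_0^\infty\Psi(t)\frac{dt}t=0$. In the range $x^{\frac7{16}}\le Q\le x^{\frac12}$ we have
$$\sum_q\Psi\Big(\frac qQ\Big)\sum_{n\equiv1\bmod q}\Lambda(n)W\Big(\frac nx\Big)\ll_{\eps,W,\Psi}Q^{\frac13}x^{\frac{19}{24}+\eps}.$$
\end{proposition}

GRH bounds this sum by $Qx^{\frac12+\eps}$, and the proposition saves a power as soon as $Q\ge x^{\eta}$ with $\eta>\frac7{16}$. The proof follows the dispersion method of Fouvry \cite{Fo} and Bombieri, Friedlander and Iwaniec \cite{BFI}. Power savings in related problems were obtained by Pitt \cite{Pi}, Drappeau \cite{Dr} and in \cite{DPR}. Two features account for the exponent $\frac7{16}$. First, we absorb the common factors that appear after Cauchy's inequality into the choice of a cusp, at no cost. Second, one of the sequences in the Kuznetsov formula is sparse, and this keeps the exceptional eigenvalues from affecting the threshold. (The structure of such sequences has been exploited, in a different way, by Pascadi \cite{Pa}.)

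\begin{remark}
One would like to have Theorem \ref{thm:main} for every $\eta>0$, and we do not prove this. Our bilinear estimate needs a factor of size between $x/Q^2$ and $(Q^4/x)^{1/3}$. When $Q\le x^{7/16}$, a product of eight factors of size $x^{1/8}$ has no subproduct strictly inside that range.
\end{remark}

Below, $\eps>0$ is arbitrarily small and may change from line to line. We write $e(t)=e^{2\pi it}$ and $\widehat V(\xi)=\int V(t)e(-\xi t)\,dt$. Our estimates depend on a smooth weight only through its support and finitely many derivatives. Multiplying a weight by $u^{it}$ therefore costs a fixed power of $1+|t|$.

\section{An application of divisor switching}

Put $Z(q):=\phi(q)^{-1}\sum_{\chi\bmod q}z(\chi)\ge0$. Under GRH, the explicit formula \cite[Ch.~19]{Da} gives, for $x\ge2$,
\begin{equation}\label{eq:explicit}
\psi(x;q,1)=\frac x{\phi(q)}-2x^{\frac12}Z(q)-E^*(x;q,1)+O\Big(\Big(1+\frac{x^{1/2}}{\phi(q)}\Big)(\log qx)^2\Big).
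\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Take $x=q^{1/\eta}$ in \eqref{eq:explicit}. Since $\psi(x;q,1)\ge0$, we get $2\phi(q)Z(q)\le x^{\frac12}+O(q^{\frac12+\eps})$.
\end{proof}

Let $\Psi$ be a test function with $\int\Psi(t)\frac{dt}t=0$. Comparison with the integral gives $\sum_q\Psi(q/y)/q\ll1/y$ for all $y>0$. By M\"obius inversion and the identity $q/\phi(q)=\sum_{d\mid q}\mu^2(d)/\phi(d)$, it follows that
\begin{equation}\label{eq:meanzero}
\sum_{(q,a)=1}\frac{\Psi(q/y)}q\ll\frac{\tau(a)}y,\qquad\sum_q\frac{\Psi(q/y)}{\phi(q)}\ll\frac{\log(2+y)}y.
\end{equation}
Such weights change sign, and the next lemma restores positivity.

\begin{lemma}\label{lem:telescope}
Let $\Theta\ge0$ be a non-zero test function, and let $\lambda>1$ and $b>0$. If
$$\sum_qZ(q)\big(\Theta(q/Q)-\Theta(\lambda q/Q)\big)\ll Q^b$$
for all large $Q$, then $P(Q)\ll Q^{b-1}$.
\end{lemma}

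\begin{proof}
Adding the estimates for $Q,Q/\lambda,Q/\lambda^2,\dots$ shows that $\sum_qZ(q)\Theta(q/y)\ll y^b$ for all $y>0$. Integrate against $dy/y$ over $0<y\le cQ$, with $c$ a large constant. This gives $\sum_{q\le Q}Z(q)\ll Q^b$, and $QP(Q)\le\sum_{q\le Q}Z(q)$.
\end{proof}

We now switch divisors in the symmetric form that underlies the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI}.

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Choose non-zero test functions $W,\Phi\ge0$, supported in $(1,2)$ and $(1,\lambda)$ respectively, with $\Phi(\lambda/t)=\Phi(t)$. Then $f(t):=\Phi(t)-\Phi(\lambda t)$ is supported in $(\lambda^{-1},\lambda)$ and satisfies $f(1/t)=-f(t)$. Hence $\sum_{q\mid n-1}f(q/\sqrt{n-1})=0$ for all $n\ge2$. Replacing $\sqrt{n-1}$ by $\sqrt n$ changes each term by $O(1/n)$. With $x=Q^2$ we deduce that
$$\sum_q\int W(y/x)f(q/\sqrt y)\,d\psi(y;q,1)\ll x^\eps.$$
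Insert \eqref{eq:explicit}. The first term contributes $O(Q^{1+\eps})$ by \eqref{eq:meanzero}, and so does the error term after an integration by parts. The term $E^*$ contributes $O(Q^{2-\theta+\eps})$, by integration by parts in $y$, partial summation in $q$ and \eqref{eq:avg}. The remaining term is
$$-Q\sum_qZ(q)\big(\Theta(q/Q)-\Theta(\lambda q/Q)\big),\qquad\Theta(u):=\int W(v)\Phi(u/\sqrt v)\frac{dv}{\sqrt v}.$$
Lemma \ref{lem:telescope} applies with $b=1-\theta+\eps$.
\end{proof}

\section{Sums of Kloosterman sums}

We use the notation of Deshouillers and Iwaniec \cite{DI}. Write $U_t=\mat1t01$. A scaling matrix for a cusp $\fa$ of $\Gamma_0(r)$ is a matrix $\sigma_\fa\in SL_2(\mathbb R)$ with $\sigma_\fa\infty=\fa$, such that $\sigma_\fa U_t\sigma_\fa^{-1}\in\Gamma_0(r)$ exactly when $t\in\mathbb Z$. We always take $\sigma_\infty=I$. For $c>0$,
$$S_{\fa\fb}(m,n;c):=\sum_{\mat a*c{a'}\in U_{\mathbb Z}\backslash\sigma_\fa^{-1}\Gamma_0(r)\sigma_\fb/U_{\mathbb Z}}e\Big(\frac{ma+na'}c\Big).$$
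If $\fa$ has reduced denominator $v$ and $v'=(v,r)$, put $\mu_\fa:=(v',r/v')/r$. Also put $\mu_\infty:=1/r$. The moduli of the sums $S_{\fa\fa}$ are integer multiples of $1/\mu_\fa$, and Weil's bound holds in the form
\begin{equation}\label{eq:weil}
S_{\fa\fa}(m,n;c)\ll(m,n,c)^{\frac12}c^{\frac12+\eps}
\end{equation}
(see \cite[\S2]{DI} and \cite[\S4.1]{Dr}).

The index $j$ runs over a real-valued orthonormal basis of the Maass cusp forms for $\Gamma_0(r)$ with exceptional eigenvalue $\frac14-\theta_j^2$. By Kim and Sarnak \cite{KS}, $0<\theta_j\le\frac7{64}$. The Fourier coefficients $\rho_{j\fa}(n)$ are normalized as in \cite{DI}, and $\rho_{j\fa}(-n)=\overline{\rho_{j\fa}(n)}$.

\begin{lemma}[Deshouillers--Iwaniec]\label{lem:DI}
Let $(a_m)$ and $(b_n)$ be supported on $[1,A]$ and $[1,B]$ respectively.

\emph{(i)} We have $\sum_j\big|\sum_ma_m\rho_{j\fa}(m)\big|^2\ll(1+\mu_\fa A^{1+\eps})\|a\|_2^2$.

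\emph{(ii)} For a test function $\varphi$ and $X\ge2$,
\begin{multline*}
\sum_{m,n}a_mb_n\sum_c\frac{S_{\fa\fb}(m,\pm n;c)}c\,\varphi\Big(\frac{4\pi X\sqrt{mn}}c\Big)=\sum_j\kappa_j^\pm\sum_ma_m\overline{\rho_{j\fa}(m)}\sum_nb_n\rho_{j\fb}(\pm n)\\
+O\big((ABX)^\eps(1+\mu_\fa A)^{\frac12}(1+\mu_\fb B)^{\frac12}\|a\|_2\|b\|_2\big),
\end{multline*}
where $\kappa_j^\pm\ll X^{2\theta_j}\log X$. If $\varphi\ge0$ is fixed and non-zero and $X$ is large enough, then the $\kappa_j^+$ are real and of one sign, and $|\kappa_j^+|\gg X^{2\theta_j}$.

\emph{(iii)} For $R,L,Y\ge1$, summing also over the level $r$,
$$\sum_{r\le R}\sum_jY^{2\theta_j}\Big|\sum_{l\le L}\rho_{j\infty}(l)\Big|^2\ll(RL)^\eps\big(R+L+\sqrt{LY}\big)L.$$

\emph{(iv)} Let $C,D,H,L\ge1$, let $g$ be smooth with compact support in $(0,\infty)^2$, and let $|b_{h,\ell}|\le1$. Then
$$\sum_{0<|h|\le H}\sum_{\ell\le L}b_{h,\ell}\sum_{\substack{c,n\\(c,\ell n)=1}}g\Big(\frac cC,\frac nD\Big)e\Big(\frac{h\overline{\ell n}}c\Big)\ll(CDHL)^\eps(HL)^{\frac12}\mathcal I,$$
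where $\mathcal I^2=C(L+H)(C+DL)+C^2D\sqrt{(L+H)L}+D^2HL$.
\end{lemma}

\begin{proof}
Parts (i), (iii) and (iv) are contained in Theorems 2, 7 and 12 of \cite{DI}. For (ii), apply the Kuznetsov formula \cite[Theorem 1]{DI}. Bound the Bessel transforms by \cite[Lemma 7.1]{DI} and the non-exceptional spectrum by \cite[Theorem 2]{DI}. This is the proof of \cite[Theorem 8]{DI}, with the exceptional terms kept. Up to an absolute non-zero real factor, $\kappa_j^+$ equals
$$\int_0^\infty\frac{J_{-2\theta_j}(y)-J_{2\theta_j}(y)}{\sin2\pi\theta_j}\,\varphi(Xy)\frac{dy}y.$$
By the power series of the Bessel functions, the quotient is $\gg y^{-2\theta_j}$ for small $y$, uniformly in $\theta_j$.
\end{proof}

For a short sequence supported on the multiples of a large integer, we can insert a large weight in (i). The argument is the one used for density theorems, as in \cite[Ch.~16]{IK}.

\begin{lemma}\label{lem:sparse}
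Let $\mu_\fa=1/w$, let $k\ge1$ be an integer, and let $H\ge\frac12$ and $|a_h|\le1$. Put $Y:=w^2/(H^3k\,(k,w))$. Then
$$\sum_jY^{2\theta_j}\Big|\sum_{H<h\le2H}a_h\rho_{j\fa}(hk)\Big|^2\ll(wkH)^\eps\Big(1+\frac{kH}w\Big)H.$$
\end{lemma}

\begin{proof}
If $Y\ll1$, use Lemma \ref{lem:DI}(i). Otherwise apply Lemma \ref{lem:DI}(ii) with $\fb=\fa$, $X=Y$, a fixed $\varphi\ge0$, and two complex conjugate sequences. The error term is acceptable, so it remains to bound the Kloosterman sums. Their moduli are $c=wc'\asymp YkH$, and $(hk,h'k,c)\le(h,h')(k,w)(k,c')$. By \eqref{eq:weil} they contribute at most $(wkH)^\eps$ times
$$\frac{(k,w)^{1/2}}{(YkH)^{1/2}}\sum_{h,h'\le2H}(h,h')^{\frac12}\sum_{c'\ll YkH/w}(k,c')^{\frac12}\ll\tau(k)H^2\frac{\big((k,w)YkH\big)^{1/2}}w=\tau(k)H.\qedhere$$
\end{proof}

\section{An application of the dispersion method}

In this section we prove Proposition \ref{prop:primes} and deduce Theorem \ref{thm:main}. Let $\Psi$, $Q$ and $x$ be as in the proposition, and put
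$$K(n):=\sum_{q\mid n}\Psi(q/Q)\ll\tau(n).$$
We begin with sums that have two smooth variables.

\begin{lemma}\label{lem:typeI}
Let $LN_1N_2\asymp x$, with $N_1\ge N_2\ge1$ and $1\le L\ll x^{5/12}$. For $|\alpha_\ell|\le1$ and test functions $V_1,V_2$,
$$\sum_{\ell\asymp L}\alpha_\ell\sum_{n_1,n_2}V_1\Big(\frac{n_1}{N_1}\Big)V_2\Big(\frac{n_2}{N_2}\Big)K(\ell n_1n_2-1)\ll Q^{\frac13}x^{\frac{19}{24}+\eps}.$$
\end{lemma}

\begin{proof}
By Poisson summation in $n_1$, the sum equals
$$\sum_\ell\alpha_\ell\sum_{\substack{q,n_2\\(q,\ell n_2)=1}}\Psi\Big(\frac qQ\Big)V_2\Big(\frac{n_2}{N_2}\Big)\sum_{h\in\mathbb Z}\frac{N_1}q\widehat V_1\Big(\frac{hN_1}q\Big)e\Big(\frac{h\overline{\ell n_2}}q\Big).$$
The term $h=0$ gives $O(x^{1+\eps}/Q)$ by \eqref{eq:meanzero}. The terms with $|h|>H:=x^\eps Q/N_1$ are negligible, so we may assume $H\ge1$. In the other terms write
$$\frac{N_1}q\widehat V_1\Big(\frac{hN_1}q\Big)=\int_{\xi\asymp N_1/Q}V_1\Big(\frac{q\xi}{N_1}\Big)e(-h\xi)\,d\xi,$$
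and apply Lemma \ref{lem:DI}(iv) with $C=Q$ and $D=N_2$. Since $N_1\gg x^{7/24}$, we have $L+H\ll x^{5/12}\le Q$. Also $N_2H\le x^\eps Q$, and so $\mathcal I^2\ll Q^2N_2x^{5/12+\eps}$. These terms therefore contribute
$$\ll x^\eps\frac{N_1}Q\big(HL\,Q^2N_2x^{\frac5{12}}\big)^{\frac12}\ll Q^{\frac12}x^{\frac{17}{24}+\eps},$$
which suffices because $Q\le x^{1/2}$.
\end{proof}

For the bilinear sums, suppose that
\begin{equation}\label{eq:MN}
MN\asymp x,\qquad x^{\frac18}\le N\ll x^{\frac14}.
\end{equation}
Fix a real test function $V$, and put
$$G(n_1,n_2):=\sum_mV(m/M)K(mn_1-1)K(mn_2-1).$$
Let $\mathcal P$ be the set of pairs $n_1,n_2\asymp N$ with $n_1\ne n_2$ and $(n_1,n_2)\le x^{1/8}$.

\begin{lemma}\label{lem:G}
With $\Omega:=Q^3x^{-15/16}N^{-3/2}$, we have
$$\sum_{\mathcal P}|G(n_1,n_2)|\ll x^\eps N^3M^{\frac12}(1+\Omega)^{\frac7{32}}.$$
\end{lemma}

\begin{proof}
For a pair in $\mathcal P$, write $n_0=(n_1,n_2)$ and $w=n_1n_2/n_0$.

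\smallskip\noindent\emph{Step 1: Poisson summation.}
Open both factors $K$, and write the two moduli as $dq_1$ and $dq_2$ with $(q_1,q_2)=1$. The congruences $mn_i\equiv1\bmod dq_i$ are soluble if and only if $(dq_i,n_i)=1$ for $i=1,2$ and $d\mid n_2-n_1$. They then determine one class $m_0\bmod dq_1q_2$. Summing over such $d,q_1,q_2$, we obtain
$$G(n_1,n_2)=\sum_{d,q_1,q_2}\Psi\Big(\frac{dq_1}Q\Big)\Psi\Big(\frac{dq_2}Q\Big)\frac M{dq_1q_2}\sum_{h\in\mathbb Z}\widehat V\Big(\frac{hM}{dq_1q_2}\Big)e\Big(\frac{hm_0}{dq_1q_2}\Big).$$
For $h=0$, remove the condition $(q_1,q_2)=1$ by M\"obius inversion and use \eqref{eq:meanzero} twice. This term is
$$\ll x^\eps\sum_{d\mid n_2-n_1}\frac Md\sum_{f\ll Q/d}\frac1{f^2}\Big(\frac{df}Q\Big)^2\ll x^\eps\frac MQ\ll x^\eps M^{\frac12},$$
which is acceptable.

Now fix $d$. Since $(d,n_0)=1$, the number $k:=(n_2-n_1)/(dn_0)$ is a non-zero integer, and it is coprime to $n_1/n_0$ and to $n_2/n_0$. The terms $h$ and $-h$ are complex conjugates, so we only consider $hk>0$.

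Complete $(q_1,q_2)$ to a matrix $g=\mat{b_1}{b_2}{q_1}{q_2}\in SL_2(\mathbb Z)$, and put $z_i(g):=b_i\overline{q_i}\bmod n_i$. We have
$$\frac{m_0}{dq_1q_2}=b_1\frac{m_0}{dq_1}-b_2\frac{m_0}{dq_2},\qquad\frac{m_0}{dq_i}\equiv-\frac{\overline{dq_i}}{n_i}+\frac1{dq_in_i}\bmod1,\qquad\frac{b_2}{q_2}=\frac{b_1}{q_1}-\frac1{q_1q_2}.$$
Together these give
\begin{equation}\label{eq:phase}
\frac{m_0}{dq_1q_2}\equiv\nu+\frac{kb_1}{wq_1}+\frac1{dn_2q_1q_2}\bmod1,\qquad\nu:=\frac{\overline dz_2(g)}{n_2}-\frac{\overline dz_1(g)}{n_1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the cusps.}
Split the pairs $(q_1,q_2)$ into at most $n_0$ classes according to $q_1q_2\bmod n_0$. Fix a non-empty class, and let $\mathcal R$ be its contribution to $G(n_1,n_2)$, for the given $d$ and $hk>0$. Fix a completion $g_0$ of one of its members, and integers $z_i\equiv z_i(g_0)\bmod n_i$.

Let $D_y=\operatorname{diag}(y^{1/2},y^{-1/2})$ and $\Gamma':=D_{n_2}\Gamma_0(n_1n_2)D_{n_2}^{-1}$. This is the group of matrices in $SL_2(\mathbb Z)$ whose lower left entry is divisible by $n_1$ and whose upper right entry is divisible by $n_2$. Computing $g_0^{-1}g$ shows that
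\begin{equation}\label{eq:coset}
g_0\Gamma'=\{g\in SL_2(\mathbb Z):\ b_i\equiv z_iq_i\bmod n_i\ \text{ for }i=1,2\}.
\end{equation}
These congruences force $(q_i,n_i)=1$. Note that $z_i(U_tg)=z_i(g)+t$ for $t\in\mathbb Z$, and that $z_1(g)-z_2(g)\equiv\overline{q_1q_2}\bmod n_0$. By the Chinese Remainder Theorem, the pairs in our class are thus exactly the positive bottom rows of matrices in $g_0\Gamma'$, and each pair determines its matrix up to left multiplication by $U_{w\mathbb Z}$. On this coset $\nu$ is constant.

Define $\sigma$ by $\sigma^{-1}=D_w^{-1}g_0D_{n_2}$. Then $\sigma U_t\sigma^{-1}\in\Gamma_0(n_1n_2)$ if and only if $U_{wt}g_0\in g_0\Gamma'$, that is, if and only if $t\in\mathbb Z$. So $\sigma$ is a scaling matrix for the cusp $\fa=\sigma\infty$ of $\Gamma_0(n_1n_2)$. In terms of the bottom row of $g_0$ we have $\fa=-q_2/(q_1n_2)$, in lowest terms. As $(q_1n_2,n_1n_2)=n_2$, we get
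$$\mu_\fa=1/w.$$
The set $\sigma^{-1}\Gamma_0(n_1n_2)$ consists of the matrices $D_w^{-1}gD_{n_2}=\mat a*c{a'}$ with $g\in g_0\Gamma'$, and for these
$$c=q_1\sqrt{wn_2},\qquad\frac ac=\frac{b_1}{wq_1},\qquad\frac{a'}c=\frac{q_2}{n_2q_1}.$$
Insert \eqref{eq:phase}, and apply Poisson summation to $q_2$ in each class modulo $n_2q_1$. With
$$H:=\frac{Q^2}{dM}\ll N,\qquad C:=\frac{Q\sqrt{wn_2}}d,$$
we find that
\begin{equation}\label{eq:R}
\mathcal R=\frac1{n_2H}\sum_{hk>0}e(h\nu)\sum_{l\in\mathbb Z}\sum_cS_{\fa\infty}(hk,l;c)\,\mathcal W\Big(\frac hH,\frac l{n_2},\frac cC\Big),
\end{equation}
where
$$\mathcal W(\xi,\zeta,y):=\Psi(y)\int\Psi(yv)\,\widehat V\Big(\frac\xi{y^2v}\Big)e\Big(\frac\xi{Mn_2y^2v}-\zeta v\Big)\frac{dv}{y^2v}.$$
This function is supported on $y\asymp1$. It and all its derivatives decay rapidly in $\xi$ and $\zeta$, uniformly in the parameters. We may therefore restrict \eqref{eq:R} to $|h|\ll x^\eps H$ and $|l|\ll x^\eps N$.

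\smallskip\noindent\emph{Step 3: the terms $l=0$.}
The completions of a primitive first column $(b_1,q_1)$ have second columns $(b_2+tb_1,q_2+tq_1)$. The second congruence in \eqref{eq:coset} can be solved for $t$ if and only if $(b_1-z_2q_1,n_2)=1$, and then $t$ is unique modulo $n_2$. Hence
$$S_{\fa\infty}(hk,0;c)=\sum_{\substack{b_1\bmod wq_1,\ \ b_1\equiv z_1q_1\bmod n_1\\(b_1-z_2q_1,\,n_2q_1)=1}}e\Big(\frac{hkb_1}{wq_1}\Big).$$
M\"obius inversion turns this into at most $\tau(n_2q_1)$ complete geometric sums. The length of each one divides $q_1n_2/n_0$, and the sum vanishes unless its length divides $hk$. As $(k,n_2/n_0)=1$, we obtain $S_{\fa\infty}(hk,0;c)\ll x^\eps|h|(k,q_1)$.

The terms $l=0$ of \eqref{eq:R} are thus $\ll x^\eps HQ/N\ll x^\eps Q$. After summing over the classes, over $d$ and over $\mathcal P$, they give $\ll x^\eps Q\sum_{\mathcal P}n_0\ll x^\eps QN^2$. This is acceptable, since $Q\ll NM^{1/2}$.

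\smallskip\noindent\emph{Step 4: the terms $l\ne0$.}
Divide these into dyadic blocks $H_1<|h|\le2H_1$, $L_1<\pm l\le2L_1$, with $\frac12\le H_1\ll x^\eps H$ and $\frac12\le L_1\ll x^\eps N$. Put
$$X:=\frac C{\sqrt{H_1|k|L_1}}\gg x^{\frac12-\eps}.$$
Regard $\frac cC\mathcal W(\frac hH,\frac l{n_2},\frac cC)$ as a function of $|h|/H_1$, $|l|/L_1$ and $4\pi X\sqrt{|hkl|}/c$. All three variables are $\asymp1$, and the derivatives in them are bounded. Insert redundant smooth cutoffs and apply Mellin inversion in the first two variables. The block becomes
$$\frac C{n_2H}\iint\sum_{h,l}e(h\nu)|h|^{it_1}|l|^{it_2}\sum_c\frac{S_{\fa\infty}(hk,l;c)}c\,\varphi_{t_1,t_2}\Big(\frac{4\pi X\sqrt{|hkl|}}c\Big)dt_1\,dt_2.$$
The test functions $\varphi_{t_1,t_2}$ have a fixed support, and all their derivatives decay rapidly in $t_1,t_2$. Apply Lemma \ref{lem:DI}(ii). Since $H_1|k|/w\ll x^\eps$ and $L_1\ll n_1n_2$, its error term contributes $O(x^\eps(H_1L_1)^{1/2})$ to the integral.

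For the exceptional terms, write $X=X_0\sqrt{Y_1Y_2}$ with
$$Y_1:=\frac{w^2}{H_1^3|k|\,(k,w)},\qquad Y_2:=\frac{N^4}{L_1}.$$
We have $(k,w)\le\gamma:=((n_2-n_1)/n_0,\,n_0)$. Using $H_1\ll x^{\eps-1}Q^2N$, $w\asymp N^2/n_0$ and $n_0\le x^{1/8}$, we find
$$X_0=\frac{CH_1(k,w)^{1/2}}{N^2w}\ll x^\eps\frac{Q^3(n_0\gamma)^{1/2}}{xN^{3/2}}\le x^\eps\Omega\gamma^{\frac12}.$$
Therefore $X^{2\theta_j}\ll x^\eps(1+\Omega)^{7/32}\gamma^{1/2}Y_1^{\theta_j}Y_2^{\theta_j}$. For each level $r$, define
$$B(r):=1+\sum_{L_1}\frac1{L_1}\int_{\mathbb R}\sum_j\Big(\frac{N^4}{L_1}\Big)^{2\theta_j}\Big|\sum_{L_1<l\le2L_1}l^{it}\rho_{j\infty}(l)\Big|^2\frac{dt}{(1+|t|)^4},$$
where $L_1$ runs over the dyadic values above. Lemma \ref{lem:DI}(iii) and partial summation give
\begin{equation}\label{eq:B}
\sum_{r\ll N^2}B(r)\ll x^\eps N^2.
\end{equation}
Now apply Cauchy's inequality in $j$, and use Lemma \ref{lem:sparse} for the sum over $h$. The whole block is
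$$\ll x^\eps\frac{C(H_1L_1)^{1/2}}{NH}(1+\Omega)^{\frac7{32}}\big(\gamma B(n_1n_2)\big)^{\frac12}\ll x^\eps NM^{\frac12}(1+\Omega)^{\frac7{32}}\Big(\frac{\gamma B(n_1n_2)}{n_0}\Big)^{\frac12}.$$

There are $O(x^\eps)$ blocks and values of $d$, and at most $n_0$ classes. It remains to check that
$$\sum_{\mathcal P}\big(n_0\gamma B(n_1n_2)\big)^{\frac12}\ll x^\eps N^2.$$
This follows from Cauchy's inequality. Indeed, $\sum_{\mathcal P}B(n_1n_2)\ll x^\eps N^2$ by \eqref{eq:B} and the divisor bound, while
$$\sum_{\mathcal P}n_0\gamma\le\sum_{n_0\ll N}n_0\sum_{\substack{u,v\ll N/n_0\\u\ne v}}(u-v,n_0)\ll N^2\sum_{n_0\ll N}\frac{\tau(n_0)}{n_0}\ll x^\eps N^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:typeII}
Assume \eqref{eq:MN}, and let $|\alpha_m|,|\beta_n|\le1$. Then
$$\sum_{m\asymp M}\sum_{n\asymp N}\alpha_m\beta_nK(mn-1)\ll Q^{\frac13}x^{\frac{19}{24}+\eps}.$$
\end{lemma}

\begin{proof}
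Choose $V\ge0$ with $V(m/M)\ge1$ on the range of $m$. By Cauchy's inequality, the square of the sum is $\ll M\sum_{n_1,n_2\asymp N}|G(n_1,n_2)|$. There are $O(N^2x^{-1/8})$ pairs outside $\mathcal P$, and for these we use the trivial bound $G\ll x^\eps M$. With Lemma \ref{lem:G}, the square is
$$\ll x^{\frac{15}8+\eps}+x^{\frac32+\eps}N^{\frac32}\big(1+Q^3x^{-\frac{15}{16}}N^{-\frac32}\big)^{\frac7{32}}.$$
This expression increases with $N$, and $N\ll x^{1/4}$. Hence it is
$$\ll x^{\frac{15}8+\eps}\big(Qx^{-\frac7{16}}\big)^{\frac{21}{32}}\le x^{\frac{15}8+\eps}\big(Qx^{-\frac7{16}}\big)^{\frac23}=Q^{\frac23}x^{\frac{19}{12}+\eps}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
The sum to be estimated is $\sum_n\Lambda(n)W(n/x)K(n-1)$. Apply Heath-Brown's identity \cite[Proposition 13.3]{IK} of order $8$, make a smooth dyadic partition of each variable, and remove $W$ by Mellin inversion. It then suffices to bound $O(x^\eps)$ sums
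$$\sum_{n_1\asymp N_1}\cdots\sum_{n_s\asymp N_s}\alpha_1(n_1)\cdots\alpha_s(n_s)K(n_1\cdots n_s-1),$$
with $s\le16$, $N_1\ge\dots\ge N_s\ge1$, $\prod N_i\asymp x$ and $\alpha_i\ll\log x$. The variables that carry the M\"obius function have size $O(x^{1/8})$. Thus, whenever $N_i>x^{1/4}$, the coefficient $\alpha_i(n)$ is a test function of $n/N_i$, up to a factor $O(\log x)$.

If some subproduct of the $N_i$ lies in $[x^{1/8},x^{1/4}]$, use Lemma \ref{lem:typeII}. Suppose that none does. Multiplying the $N_i<x^{1/8}$ together one at a time, we see that their product $T$ is less than $x^{1/8}$. All the other $N_i$ exceed $x^{1/4}$; call them large.

If at least four are large, then $N_4\asymp x^{1/4}$ and Lemma \ref{lem:typeII} applies again. If exactly three are large, apply Lemma \ref{lem:typeI} with
$$L=TN_3\ll T(x/T)^{\frac13}\le x^{\frac5{12}}.$$
If one or two are large, apply Lemma \ref{lem:typeI} with $L=T$. In the first case we take the second smooth variable to be identically $1$.
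\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W,\Theta\ge0$ be non-zero test functions supported in $(1,2)$, and put $\Psi(t):=\Theta(t)-\Theta(2t)$. For large $Q$ take $x=(2Q)^{1/\eta}$. Then $x^{7/16}\le Q\le x^{1/2}$, and Hypothesis \ref{hyp} bounds $E^*(y;q,1)$ for all $y\ge x$ and $q\le2Q$. By \eqref{eq:explicit}, \eqref{eq:meanzero} and integration by parts,
$$\sum_q\Psi\Big(\frac qQ\Big)\sum_{n\equiv1\bmod q}\Lambda(n)W\Big(\frac nx\Big)=-c_Wx^{\frac12}\sum_q\Psi\Big(\frac qQ\Big)Z(q)+O\Big(\frac{x^{1+\eps}}Q+Q^{\frac12}x^{\frac12+\eps}\Big),$$
where $c_W=\int W(v)v^{-1/2}\,dv>0$. Comparing with Proposition \ref{prop:primes}, whose bound exceeds both error terms, we obtain
$$\sum_qZ(q)\big(\Theta(q/Q)-\Theta(2q/Q)\big)\ll Q^{\frac13}x^{\frac7{24}+\eps}\ll Q^{\frac13+\frac7{24\eta}+\eps}=Q^{1-\delta+\eps}.$$
The theorem follows from Lemma \ref{lem:telescope}.
\end{proof}

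\end{document}
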